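\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{promiseagain}{Theorem~\ref{thm:promise}}

\newcommand{\disj}{\mathsf{MostlyDISJ}}
\newcommand{\KL}[2]{D_{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newcommand{\mainstatement}{%
Let $2\le l\le k$ and $0\le\delta<1/2$, and put $s=k-l+1$. Every blackboard
protocol that solves $\disj_{n,l,k}$ with failure probability $\delta$ has cost
at least
\[
  \frac{(1/2-\delta)^3}{11}\cdot\frac{sn}{k^2}\cdot\min\bigl(s,\log(1/\delta)\bigr).
\]
In particular, if $l=ck$ for a constant $c\in(0,1)$ and $\delta$ is bounded away
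from $1/2$, the cost is $\Omega\bigl(\min(n,\,n\log(1/\delta)/k)\bigr)$.}

\newcommand{\promisestatement}{%
Every blackboard protocol that solves $k$-player promise set disjointness with
failure probability $\delta<1/2$ has cost at least $(1-2\delta)^2\,n/(121k)$.}

\begin{document}
\title{A Simpler Proof of the Mostly Set Disjointness Lower Bound\\
with an Application to Promise Set Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the mostly set disjointness problem, $k$ players hold subsets of
$\{1,\dots,n\}$. They must tell pairwise disjoint sets from sets that are
disjoint apart from one element shared by $ck$ of them, where $c\in(0,1)$ is a
constant. Kamath, Price, and Woodruff showed that this takes
$\Omega(\min(n,n\log(1/\delta)/k))$ bits of blackboard communication at failure
probability $\delta$.

We derive their theorem from one identity and two textbook inequalities. Hand an
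element to each player independently with probability $p$. The Kullback--Leibler
divergence that this causes in the transcript is exactly the sum of the
divergences caused by the players one at a time, and each summand is, up to a
constant factor, a term of the information cost. The proof needs no simulation
by ``clean'' protocols, no induction on rounds, and no error amplification. The
same identity gives a short proof of the $\Omega(n/k)$ bound of Gronemeier and
Jayram for $c=1$.
\end{abstract}

\section{Introduction}

Many space lower bounds for data streams come from multiplayer versions of set
disjointness. In the version $\disj_{n,l,k}$, where $2\le l\le k$, player
$j\in[k]$ holds a set $X_j\subseteq[n]=\{1,\dots,n\}$. The players write on a
shared blackboard in order to decide which of two promised cases holds:
\begin{enumerate}
\item[] \textbf{NO:} every element lies in at most one set;
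\item[] \textbf{YES:} one element lies in exactly $l$ sets, and every other
element lies in at most one.
\end{enumerate}

The case $l=k$ is promise set disjointness. Its randomized lower bound rose from
$\Omega(n/k^4)$ in the work of Alon, Matias, and Szegedy~\cite{AMS99}, through
$\Omega(n/k^2)$~\cite{BJKS04} and $\Omega(n/(k\log k))$~\cite{CKS03}, to the
$\Omega(n/k)$ of Gronemeier~\cite{Gro09} and Jayram~\cite{Jay09}. Yang and
Zhang~\cite{YZ23} later reproved the last bound by a density increment argument.

Kamath, Price, and Woodruff~\cite{KPW21} introduced the case $l=ck$ with $c<1$
and called it mostly set disjointness. They found that its complexity grows with
$\log(1/\delta)$ until it reaches $\Omega(n)$. To see why this matters, take
$k=\sqrt n$ and let the players feed their sets in turn to a streaming
algorithm. The shared element is then an $\ell_2$-heavy hitter, so finding heavy
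hitters deterministically takes $\Omega(\sqrt n)$ bits of memory.

Their proof is the only one we know of, and it remains in use: the recent bounds
for $F_2$ estimation of Swartworth, Woodruff, and Zhou~\cite{SWZ26} invoke its
one-bit lemma and repeat its amplification step. That proof rebuilds the
protocol, round by round, so that the players rarely look at their inputs. We
show that a direct computation with the given protocol is enough.

\subsection{Our Results}

We prove the main theorem of~\cite{KPW21} in the following explicit form.

\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}

The players may speak in any order, for any number of rounds, and may use public
coins. The case $\delta=0$ is included, with $\log(1/0)=\infty$. Some gap between
$\delta$ and $1/2$ is necessary, since a coin toss fails with probability $1/2$.

The bound of~\cite{KPW21} vanishes as $c\to1$. Our main lemma handles this
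endpoint too, and yields the theorem of~\cite{Gro09,Jay09} with a few more lines.

\begin{theorem}\label{thm:promise}
\promisestatement
\end{theorem}

\subsection{Our Techniques}

We begin, as~\cite{KPW21} do, with the direct sum argument of Bar-Yossef,
Jayram, Kumar, and Sivakumar~\cite{BJKS04}. For a protocol of cost $C$, it finds
an element about which the transcript reveals at most $C/n$ bits. Let $P_S$ be
the distribution of the transcript when this element is held by the set $S$ of
players, and let $P=P_\varnothing$. Let $Q$ be the average of $P_S$ when each
player joins $S$ independently with probability $p=1-q$. Because transcripts are
rectangles,
\begin{equation}\label{eq:identity}
  \KL{P}{Q}=\sum_{j=1}^k \KL{P}{qP+pP_{\{j\}}}.
\end{equation}
We use the same bias $p$ in the hard distribution. Then $q$ times the $j$th
summand is one of the two nonnegative terms that make up the information
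revealed about player $j$'s bit. Hence $\KL PQ\le kC/(qn)$.

On the other hand, for a constant $p>c$ we have $|S|\ge l$ except with
probability $2^{-\Omega(k)}$. A protocol that is correct whenever $|S|\ge l$
therefore tells $P$ from $Q$ with error $\delta+2^{-\Omega(k)}$. This forces
$\KL PQ=\Omega(\min(k,\log(1/\delta)))$, which is the theorem. Our protocol need
only be correct when $|S|$ is exactly $l$, and Maclaurin's inequality shows that
larger sets are no harder to detect.

\paragraph{Comparison with earlier proofs.}
The core of~\cite{KPW21} is a chain of four lemmas (Lemmas 3.3--3.6 there).
They decompose pairs of distributions, build a clean simulation by induction on
rounds, compute the chance that a player observes its bit, and find many players
who all fail to observe theirs. With Pinsker's inequality this settles
$\delta=2^{-\Theta(k)}$, and larger $\delta$ is reached by repeating the
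protocol. Here~\eqref{eq:identity} and Maclaurin's inequality replace both the
four lemmas and the repetition, and the Bretagnolle--Huber inequality takes the
place of Pinsker's.

The closest precedent for~\eqref{eq:identity} is due to
Gronemeier~\cite[Lemma 3.8]{Gro09}, who splits $\KL{P}{P_{[k]}}$ into a sum over
the players. That is the case $p=1$. There the summands can be infinite and are
not bounded by the information cost, so his proof goes on to truncate the
transcripts, compare two auxiliary functions, and analyze two cases. Our
observation is that for $p<1$ none of this is needed, and that the dependence on
$\delta$ comes out of the same computation. Planting an element independently at
each player is also not new: it is the YES distribution of the MostlyEq problem
of Braverman et al.~\cite{BGL24}.

\section{Preliminaries}

Logarithms are in base $2$, and all distributions are on finite sets. The
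\emph{divergence} and the \emph{overlap} of two distributions are
\[
  \KL PQ=\E_{\tau\sim P}\log\frac{P(\tau)}{Q(\tau)}\ge0,
  \qquad
  \ov(P,Q)=\sum_\tau\min(P(\tau),Q(\tau)).
\]
We use two standard properties of mutual information~\cite{CT06}. First,
$I(A;B)=I(B;A)$ is the average over $a$ of
$\KL{\mathrm{law}(B\mid A=a)}{\mathrm{law}(B)}$. Second, if $Z_1,\dots,Z_n$ are
independent given $D$, then $I(Z_1,\dots,Z_n;B\mid D)\ge\sum_i I(Z_i;B\mid D)$.

\paragraph{Protocols.}
A deterministic protocol of cost $C$ is a binary tree of depth at most $C$. At
each internal node a designated player chooses a child as a function of its own
set, and each leaf carries an answer. A randomized protocol draws such a tree $R$
independently of the input, which covers both public and private coins. It has
failure probability $\delta$ if it errs with probability at most $\delta$ on
every YES input and every NO input. It can also be run on inputs that break the
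promise, and nothing is required of its answer there.

The \emph{transcript} $\Pi$ consists of $R$ and the leaf reached. The inputs that
reach a given leaf of a given tree form a product set. So for every transcript
$\tau$ there are functions $f_{\tau,j}\ge0$ such that, on all inputs,
\begin{equation}\label{eq:rectangle}
  \Pr[\Pi=\tau\mid X_1,\dots,X_k]=\prod_{j=1}^k f_{\tau,j}(X_j).
\end{equation}

\paragraph{Two classical inequalities.}
We include their usual proofs for completeness.

\begin{fact}[Bretagnolle--Huber~\cite{BH79}]\label{fact:bh}
If $\omega=\ov(P,Q)$, then $\KL PQ\ge-\log(\omega(2-\omega))$. In particular,
$\KL PQ\ge(1-\omega)^2$ and $\KL PQ\ge-\log(2\omega)$.
\end{fact}
\begin{proof}
By Jensen's inequality and Cauchy--Schwarz,
\[
  2^{-\KL PQ}\le\Bigl(\sum\sqrt{PQ}\Bigr)^2
  \le\sum\min(P,Q)\cdot\sum\max(P,Q)=\omega(2-\omega)=1-(1-\omega)^2.\qedhere
\]
\end{proof}

\begin{fact}[Maclaurin; see {\cite[Theorem 52]{HLP52}}]\label{fact:mac}
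For $r_1,\dots,r_k\ge0$, let $E_m$ be the average of $\prod_{j\in S}r_j$ over the
$m$-element sets $S\subseteq[k]$. Then $E_m\le E_l^{m/l}$ whenever
$1\le l\le m\le k$.
\end{fact}
\begin{proof}
For $m=k$ this is the AM--GM inequality. For $m<k$, differentiate
$\prod_j(x+r_j)=\sum_a\binom ka E_ax^{k-a}$ and divide by $k$. The result is
$\sum_a\binom{k-1}aE_ax^{k-1-a}$, and by Rolle's theorem its roots are real and
nonpositive. So some $k-1$ nonnegative numbers have the same averages
$E_1,\dots,E_{k-1}$. Repeat until $m$ numbers remain.
\end{proof}

\section{The Lower Bound for Mostly Set Disjointness}\label{sec:main}

Fix a protocol for $\disj_{n,l,k}$ with cost $C$ and failure probability
$\delta$. Let $q\in(0,1)$ be a parameter, and let $p=1-q$.

\subsection{The Hard Distribution}

For each element $i\in[n]$, choose a uniform owner $D_i\in[k]$ and a bit $Z_i$
with $\Pr[Z_i=1]=p$, all independently. Give $i$ to its owner if $Z_i=1$, and to
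nobody otherwise. The tree $R$ is independent of $(Z,D)$ and has at most $2^C$
leaves, so
\[
  C\ge I(Z;\Pi\mid D)\ge\sum_{i=1}^n I(Z_i;\Pi\mid D).
\]
By averaging, we can fix an element $i$ and a value $d$ of the other owners
$D_{-i}$ such that
\begin{equation}\label{eq:budget}
  \frac1k\sum_{j=1}^k I_j\le\frac Cn,
  \qquad\text{where}\quad I_j=I(Z_i;\Pi\mid D_i=j,\ D_{-i}=d).
\end{equation}

For $S\subseteq[k]$, let $P_S$ be the distribution of $\Pi$ in the following
experiment. Element $i$ goes to exactly the players in $S$. Each other element
$i'$ independently goes to player $d_{i'}$ with probability $p$, and otherwise to
nobody. This always produces a NO input if $S=\varnothing$, and a YES input if
$|S|=l$. Write $P=P_\varnothing$.

In this experiment $X_1,\dots,X_k$ are independent, and the law of $X_j$ depends
on $S$ only through whether $j\in S$. Taking expectations
in~\eqref{eq:rectangle} therefore gives
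$P_S(\tau)=\prod_{j\notin S}a_j(\tau)\prod_{j\in S}b_j(\tau)$, where
$a_j,b_j\ge0$ do not depend on $S$. With $r_j=b_j/a_j$, we get
\begin{equation}\label{eq:product}
  P_S(\tau)=P(\tau)\prod_{j\in S}r_j(\tau)\qquad\text{whenever }P(\tau)>0.
\end{equation}

\subsection{Information Cost of a Single Element}

Let $T\subseteq[k]$ contain each player independently with probability $p$, and
let $Q=\E_T P_T$. We first show that a cheap protocol keeps $Q$ close to $P$.

\begin{lemma}\label{lem:close}
$q\cdot\KL PQ\le\sum_j I_j\le kC/n$.
\end{lemma}
\begin{proof}
Given $D_i=j$ and $D_{-i}=d$, the transcript has law $P$ if $Z_i=0$ and law
$P_{\{j\}}$ if $Z_i=1$. Keeping only the term for $Z_i=0$ in the mutual
information,
\[
  I_j\ge q\cdot\KL{P}{qP+pP_{\{j\}}}=q\E_{P}\log\frac1{q+pr_j}.
\]
By~\eqref{eq:product}, $Q=P\prod_j(q+pr_j)$ on the support of $P$. So the
right-hand sides sum to $q\cdot\KL PQ$. The second inequality
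is~\eqref{eq:budget}.
\end{proof}

Next we show that a correct protocol keeps $Q$ far from $P$.

\begin{lemma}\label{lem:far}
$\ov(P,Q)\le2\delta+\Pr[|T|<l]$.
\end{lemma}
\begin{proof}
Let $Q_m$ be the average of $P_S$ over the sets of size $m$, and let
$w_m=\Pr[|T|=m]$, so that $Q=\sum_m w_mQ_m$. By correctness,
\[
  \ov(P,Q_l)\le P(\text{answer YES})+Q_l(\text{answer NO})\le2\delta.
\]
It therefore suffices to prove the following at every transcript, and then sum:
\[
  \min(P,Q)\le\min(P,Q_l)+\sum_{m<l}w_mQ_m.
\]
This is clear where $Q_l\ge P$. Where $Q_l<P$, equation~\eqref{eq:product} gives
$Q_m=P\cdot E_m$ with $E_m$ as in Fact~\ref{fact:mac}, and $E_l<1$. For every
$m\ge l$ we then have $E_m\le E_l^{m/l}\le E_l$, that is, $Q_m\le Q_l$. Hence
$Q\le Q_l+\sum_{m<l}w_mQ_m$.
\end{proof}

\subsection{Finishing the Proof}

It remains to choose $q$.

\begin{mainagain}
\mainstatement
\end{mainagain}
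\begin{proof}
Put $\gamma=1/2-\delta$ and $L=\min(s,\log(1/\delta))$, and take
$q=\gamma s/(ek)$. If $|T|<l$, then some $s$ players are all missing from $T$. By
a union bound,
\[
  \Pr[|T|<l]\le\binom ks q^s\le\Bigl(\frac{ekq}{s}\Bigr)^s=\gamma^s.
\]
Lemma~\ref{lem:far} gives $\ov(P,Q)\le2\delta+\gamma^s$, which is at most
$1-\gamma$ and also at most $3\cdot2^{-L}$. By Fact~\ref{fact:bh},
\[
  \KL PQ\ge\max(\gamma^2,\,L-3)\ge\gamma^2L/4,
\]
using the first term if $L\le4$ and the second if $L>4$. Now
Lemma~\ref{lem:close} gives
\[
  C\ge\frac{qn}{k}\,\KL PQ\ge\frac{\gamma^3}{4e}\cdot\frac{sn}{k^2}\cdot L,
\]
and $4e<11$. The last assertion follows because $s>(1-c)k$ when $l=ck$.
\end{proof}

\begin{remark}
We also recover the dependence on $c$ in~\cite[Theorem 3.8]{KPW21}. That theorem
gives $\Omega((1-c)^2n)$ under a hypothesis which implies $\log(1/\delta)\ge l$.
For $c\ge1/2$ this is immediate from Theorem~\ref{thm:main}. For $c<1/2$, give
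empty sets to all but $2l$ players and apply Theorem~\ref{thm:main} with $2l$ in
place of $k$.
\end{remark}

\section{Application to Promise Set Disjointness}

This section is not needed for Theorem~\ref{thm:main}. For $l=k$ we keep
Lemma~\ref{lem:close}, and in place of Lemma~\ref{lem:far} we compare $P_{[k]}/P$
with the square of $Q/P$.

\begin{promiseagain}
\promisestatement
\end{promiseagain}
\begin{proof}
Use the notation of Section~\ref{sec:main} with $l=k$ and $p=q=1/2$. Let
$J=\sum_jI_j\le kC/n$. It suffices to show $J\ge(1-2\delta)^2/121$, so assume
$J\le1$. On the support of $P$, define
\[
  u=\min(1,Q/P),\qquad t_j=\frac{1-r_j}{1+r_j}\in[-1,1].
\]
By Fact~\ref{fact:bh} and Lemma~\ref{lem:close},
$\E_P[1-u]=1-\ov(P,Q)\le\sqrt{2J}$.

Next, condition on $D_i=j$ and $D_{-i}=d$. A transcript $\tau$ in the support of
$P$ has probability at least $P(\tau)/2$. Given that transcript, $Z_i=0$ has
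probability $1/(1+r_j)=(1+t_j)/2$. By Fact~\ref{fact:bh}, the divergence of this
posterior from the uniform prior is at least $t_j^2/4$. Hence
$I_j\ge\E_P[t_j^2]/8$.

Finally, $r_j=\bigl(\frac{1+r_j}2\bigr)^2(1-t_j^2)$. Multiplying over $j$ gives
$P_{[k]}/P=(Q/P)^2\prod_j(1-t_j^2)$, and so
\[
  \min(1,P_{[k]}/P)\ge u^2\prod_j(1-t_j^2)\ge1-2(1-u)-\sum_jt_j^2.
\]
The last step uses $\prod_a x_a\ge1-\sum_a(1-x_a)$ for $x_a\in[0,1]$. Under $P$,
the left side has expectation $\ov(P,P_{[k]})$, which is at most $2\delta$ by
correctness. Therefore $1-2\delta\le2\sqrt{2J}+8J\le11\sqrt J$.
\end{proof}

\begin{thebibliography}{BGL{\etalchar{+}}24}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AMS99]{AMS99}
N.~Alon, Y.~Matias, and M.~Szegedy.
The space complexity of approximating the frequency moments.
\emph{J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

\bibitem[BGL+24]{BGL24}
M.~Braverman, S.~Garg, Q.~Li, S.~Wang, D.~P. Woodruff, and J.~Zhang.
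A new information complexity measure for multi-pass streaming with applications.
In \emph{STOC}, 2024. arXiv:2403.20283.

\bibitem[BH79]{BH79}
J.~Bretagnolle and C.~Huber.
Estimation des densit\'es: risque minimax.
\emph{Z. Wahrsch. Verw. Gebiete}, 47:119--137, 1979.

\bibitem[BJKS04]{BJKS04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
\emph{J. Comput. Syst. Sci.}, 68(4):702--732, 2004.

\bibitem[CKS03]{CKS03}
A.~Chakrabarti, S.~Khot, and X.~Sun.
Near-optimal lower bounds on the multi-party communication complexity of set
disjointness. In \emph{CCC}, 2003.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[Gro09]{Gro09}
A.~Gronemeier.
Asymptotically optimal lower bounds on the NIH-multi-party information
complexity of the AND-function and disjointness.
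In \emph{STACS}, pages 505--516, 2009. arXiv:0902.1609.

\bibitem[HLP52]{HLP52}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem[Jay09]{Jay09}
T.~S. Jayram.
Hellinger strikes back: A note on the multi-party information complexity of AND.
In \emph{APPROX-RANDOM}, 2009.

\bibitem[KPW21]{KPW21}
A.~Kamath, E.~Price, and D.~P. Woodruff.
A simple proof of a new set disjointness with applications to data streams.
In \emph{CCC}, 2021. Numbering follows arXiv:2105.11338.

\bibitem[SWZ26]{SWZ26}
W.~Swartworth, D.~P. Woodruff, and S.~Zhou.
High probability streaming lower bounds for $F_2$ estimation.
arXiv:2609.17286, 2026.

\bibitem[YZ23]{YZ23}
G.~Yang and J.~Zhang.
Lifting theorems meet information complexity: Known and new lower bounds of
set-disjointness. arXiv:2309.13517, 2023.

\end{thebibliography}
\end{document}
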